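\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}

\newcommand{\RR}{\mathbf{R}}
\renewcommand{\SS}{\mathbf{S}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cD}{\mathcal{D}}

\title[Tubes and entropy]{A short proof that the round sphere has the least
entropy of any closed self-shrinker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colding, Ilmanen, Minicozzi and White proved that the round sphere has the least
entropy of any closed self-shrinker, that there is a gap to the next value, and
that closed self-shrinkers of low entropy are diffeomorphic to spheres. We give a
short proof, valid in every dimension, that uses only smooth hypersurfaces.
Integrating a Gaussian over a tubular neighborhood takes the place of the
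geometric measure theory, and one compactness statement gives both the structure
of the singularity and the gap.
\end{abstract}

\maketitle

\section{Introduction}

For a hypersurface $\Sigma\subset\RR^{n+1}$, write
$d\gamma=(4\pi)^{-n/2}\,\e^{-|x|^2/4}\,d\mathcal H^n$. The Gaussian area of
$\Sigma$, its Gaussian area with center $y$ and scale $r>0$, and its entropy are
\begin{equation}
 F(\Sigma)=\int_\Sigma d\gamma\,,\qquad
 F_{y,r}(\Sigma)=F\Big(\frac{\Sigma-y}{r}\Big)\,,\qquad
 \lambda(\Sigma)=\sup_{y,r}F_{y,r}(\Sigma)\,.
\end{equation}
Let $\nn$ be the outward unit normal, $A$ the second fundamental form and
$H=\operatorname{div}_\Sigma\nn$ the mean curvature. Hypersurfaces $M_t$ move by
mean curvature flow (MCF) if $\partial_t x=-H\,\nn$. Huisken's monotonicity
formula, \cite{H1}, says that $F_{y,\sqrt{T-t}}(M_t)$ is nonincreasing for $t<T$.
Its limit as $t\uparrow T$ is the density $\Theta(y,T)$. It follows that
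$\lambda(M_t)$ is nonincreasing as well.

We call $\Sigma$ a \emph{self-shrinker} if $\sqrt{-t}\,\Sigma$ is an MCF or,
equivalently, if
\begin{equation}
 \phi:=H-\tfrac12\,\langle x,\nn\rangle
\end{equation}
vanishes on $\Sigma$. A closed self-shrinker has $\lambda=F$; see section $7$ of
\cite{CM}. The basic examples are the hyperplanes through the origin, which have
$F=1$, and the cylinders $\SS^k\times\RR^{n-k}$ with $1\le k\le n$, where $\SS^k$
has radius $\sqrt{2k}$. These have $F=\lambda(\SS^k)$ and, by Stone, \cite{St},
\begin{equation}\label{e:stone}
 \tfrac74>\sqrt{2\pi/\e}=\lambda(\SS^1)>\lambda(\SS^2)>\lambda(\SS^3)>\dots>1\,.
\end{equation}

Our aim is a short proof of the theorem of Colding, Ilmanen, Minicozzi and White,
\cite{CIMW}, in the following form:

\begin{Thm}\label{t:main}
For each $n$ there is $\epsilon(n)>0$ such that every closed self-shrinker
$\Sigma\subset\RR^{n+1}$ other than $\SS^n$ has
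$\lambda(\Sigma)\ge\lambda(\SS^n)+\epsilon(n)$. If $n\ge2$ and
$\lambda(\Sigma)\le\lambda(\SS^{n-1})$, then $\Sigma$ is isotopic, and hence
diffeomorphic, to $\SS^n$.\footnote{In \cite{CIMW}, the second claim has the extra
hypothesis $\lambda(\Sigma)\le\frac32$. For $n=1$ that claim is immediate, since a
closed self-shrinker with entropy below two is connected.}
\end{Thm}

We keep the plan of \cite{CIMW}: push $\Sigma$ slightly inward, run the flow, and
examine the first singularity. The difficulty is to show that the blow up there is
smooth. In \cite{CIMW}, the blow up is first obtained as a varifold. Its
singularities are then excluded by Allard's theorem and a dimension reduction on
iterated tangent cones, which is the source of the number $\frac32$.

Here we estimate the curvature before taking any limit. The flow is noncollapsed
in the sense of Andrews, so the points where $H$ is bounded have disjoint normal
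segments of a definite length. Since the Gaussian on $\RR^{n+1}$ has total mass
one, these points have Gaussian area at most $1+O(r)$ at scale $r$
(Lemma \ref{l:tube}). On an almost self-similar flow, $H$ is close to
$\frac12\langle x,\nn\rangle$ in $L^2$, so the remaining points contribute almost
nothing. White's local regularity theorem for smooth flows now bounds the
curvature. The resulting compactness statement, Proposition \ref{p:compact}, is
used once to identify the singularity and once more to get the gap. We need no
varifolds, tangent cones, weak flows or convexity estimates. We also do not need
the theorem of \cite{CM} that the perturbation lowers the entropy; a finite
dimensional second derivative test is enough.

There are other routes to the lower bound. Bernstein and Wang, \cite{BW1}, used
weak flows to extend it to all closed hypersurfaces for $n\le6$, reproving the gap
in those dimensions, and Zhu, \cite{Z}, removed the restriction on $n$.
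Hershkovits and White, \cite{HW}, obtained sharp bounds in terms of homology from
the structure theory of weak mean convex flows with a forcing term. For $n=2$,
more than Theorem \ref{t:main} is known; see \cite{BW2} and, for two-spheres in any
codimension, \cite{Wa}.

Closest to our argument is the work of Haslhofer and Kleiner, \cite{HK}, who
combined noncollapsing with White's theorem to develop the theory of mean convex
flows. L.~Lin, \cite{L}, extended this to flows on which a combination of $H$ and
$\langle x,\nn\rangle$ is positive, and Z.~Lin and Sun, \cite{LS}, studied the
singularities that arise from perturbing a closed self-shrinker. In \cite{HK} and
\cite{L}, the density bound comes from convergence to a half-space together with
one-sided minimization, and a convexity estimate follows. The contribution of this
note is to bypass that theory with Lemma \ref{l:tube} and Proposition
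\ref{p:compact}. Sections \ref{s:perturb} and \ref{s:nc} contain known arguments,
which we credit there and give in full.

Apart from the facts above, we quote two theorems, both of which are also used in
\cite{CIMW}: the classification of mean convex self-shrinkers (Theorem
\ref{t:class}) and White's theorem (Theorem \ref{t:white}). We freely use the
basic theory of smooth closed flows, as in \cite{E} and \cite{M}. This means
existence until $|A|$ blows up, smooth dependence on the initial hypersurface,
preservation of embeddedness, monotonicity of the distance between disjoint flows,
the standard evolution equations, and interior estimates for the derivatives
of $A$.

\vskip2mm
Letting $r\to0$ shows that $\lambda$ is at least the number of sheets through any
point. Thus a closed self-shrinker with $\lambda<2$ is embedded. It is also
connected, since each component has $F=\lambda\ge1$. By \eqref{e:stone}, Theorem
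\ref{t:main} only concerns self-shrinkers with $\lambda<\frac74$. So from now on,
closed hypersurfaces are smooth, connected and embedded, and an MCF is a flow of
closed hypersurfaces unless it arises as a limit.

\section{Pushing a self-shrinker inward}\label{s:perturb}

We begin with the classification of mean convex self-shrinkers, due to Huisken,
\cite{H1}, \cite{H2}, and, in this generality, to Colding and Minicozzi:

\begin{Thm}[\cite{CM}, theorem $0.17$]\label{t:class}
Suppose that a smooth, connected, complete, embedded self-shrinker in $\RR^{n+1}$
has polynomial volume growth and $H\ge0$. Then it is a hyperplane or, up to a
rotation, $\SS^k\times\RR^{n-k}$ with $1\le k\le n$.
\end{Thm}

On a closed self-shrinker $\Sigma$, the operator
$L=\Delta-\frac12\langle x,\nabla\,\cdot\,\rangle+|A|^2+\frac12$ is self-adjoint
with respect to $d\gamma$. The following identities are computed in sections $4$
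and $5$ of \cite{CM}. For a variation of $\Sigma$ with normal speed $f$, and for
$v\in\RR^{n+1}$,
\begin{gather}
 \phi'=-Lf\,,\qquad F'=0\,,\qquad F''=-\int_\Sigma f\,Lf\,d\gamma\,,\label{e:var}\\
 LH=H\,,\qquad L\langle v,\nn\rangle=\tfrac12\,\langle v,\nn\rangle\,.\label{e:eig}
\end{gather}
The perturbation below is the one used in \cite{CM} and \cite{CIMW}. We only need
to control centers and scales near $(0,1)$, which is the elementary part of the
argument in \cite{CM}.

\begin{Lem}\label{l:perturb}
Let $\Sigma\ne\SS^n$ be a closed self-shrinker. Then $H<0$ somewhere on $\Sigma$.
Moreover, there are a smooth family $\Gamma_s$ with $\Gamma_0=\Sigma$ and a
neighborhood $U$ of $(0,1)\in\RR^{n+1}\times\RR$ so that, for all small $s>0$:
\begin{enumerate}
\item $\Gamma_s$ lies strictly inside $\Sigma$, and $\phi>0$ on $\Gamma_s$.
\item $F_{y,r}(\Gamma_s)<F(\Sigma)$ for all $(y,r)\in U$.
\item $\lambda(\Gamma_s)\le(1+O(s))\,\lambda(\Sigma)$.
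\end{enumerate}
\end{Lem}

\begin{proof}
We have $H>0$ at a point farthest from the origin, and $H<0$ somewhere by Theorem
\ref{t:class}. The largest eigenvalue $\mu$ of $L$ is simple and has a positive
eigenfunction $\psi$. Since $LH=H$ and $H$ changes sign, $\mu>1$. Set
\[
 \Gamma_s=\{x-s\,\psi(x)\,\nn(x)\mid x\in\Sigma\}\,.
\]
By \eqref{e:var}, $\partial_s\phi=\mu\psi>0$ at $s=0$. This gives (1).

The function $(s,y,r)\mapsto F\big((\Gamma_s-y)/r\big)$ has a critical point at
$(0,0,1)$. The direction $(a,v,b)$ corresponds to the normal speed
$f=-(a\psi+\langle v,\nn\rangle+2bH)$. The three summands are eigenfunctions with
the distinct eigenvalues $\mu$, $\frac12$ and $1$, so the Hessian in this
direction is
\[
 -\int_\Sigma f\,Lf\,d\gamma
 =-\int_\Sigma\Big(\mu\,a^2\psi^2+\tfrac12\,\langle v,\nn\rangle^2
   +4\,b^2H^2\Big)\,d\gamma\,.
\]
This is negative definite, because $H\not\equiv0$ and the Gauss map is onto. Hence
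$(0,0,1)$ is a strict local maximum, which gives (2).

Finally, extend $\psi\,\nn$ to a compactly supported vector field $V$ on
$\RR^{n+1}$. The map $\Psi=\mathrm{id}-sV$ and its inverse are $\ell$-Lipschitz
with $\ell=1+O(s)$. Changing variables gives
$F_{\Psi(y),r}(\Gamma_s)\le\ell^{2n}F_{y,\ell r}(\Sigma)$, and (3) follows.
\end{proof}

\section{Noncollapsing}\label{s:nc}

Given a function $\Phi$ on a closed hypersurface $M$, we say that $M$ is
\emph{$\Phi$-noncollapsed} if
\begin{equation}\label{e:nc}
 2\,|\langle z-x,\nn(x)\rangle|\le\Phi(x)\,|z-x|^2
 \qquad\text{for all }x,z\in M\,.
\end{equation}
Letting $z\to x$ shows that the principal curvatures then satisfy
$|\kappa_j|\le\Phi$. In particular, $\Phi\ge0$.

The next lemma is Andrews' noncollapsing estimate, \cite{A}, with Smoczyk's
quantity, \cite{Sm}, in place of $H$. That this substitution is allowed was noted
in \cite{A} and \cite{ALM}. The proof is their two-point maximum principle,
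organized with a reflection as in Brendle, \cite{B}.

\begin{Lem}\label{l:nc}
Let $M_t$, $-1\le t<T$, be an MCF with $T<0$ and with $\phi>0$ on $M_{-1}$. Then
there are constants $C,b>0$ so that every $M_t$ is $C\,(H+b)$-noncollapsed.
\end{Lem}

\begin{proof}
Recall that
\[
 (\partial_t-\Delta)\,x=0\,,\qquad
 (\partial_t-\Delta)\,\nn=|A|^2\,\nn\,,\qquad
 (\partial_t-\Delta)\,H=|A|^2H\,,
\]
and that $(\partial_t-\Delta)|A|\le|A|^3$ where $A\ne0$. It follows that
$u=-2tH-\langle x,\nn\rangle$ solves $(\partial_t-\Delta)u=|A|^2u$. Since
$u=2\phi>0$ at $t=-1$, it stays positive. Set $\Phi=c\,\e^t u$, so that
\begin{equation}\label{e:Phi}
 (\partial_t-\Delta)\,\Phi=|A|^2\,\Phi+\Phi\,.
\end{equation}
Take the constant $c$ so large that, on $M_{-1}$, we have $\Phi>|A|$ and strict
inequality in \eqref{e:nc} for $z\ne x$. By \eqref{e:Phi} and the maximum
principle, $\Phi>|A|$ for all $t$.

We claim that, for all $t$ and all distinct $x,z\in M_t$,
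\[
 Z:=\tfrac12\,\Phi(x)\,|w|^2+\langle w,\nn(x)\rangle>0\,,
 \qquad\text{where } w=z-x\,.
\]
Since $\Phi>|A|$, Taylor's theorem gives this near the diagonal, uniformly on
compact time intervals. So if the claim fails, then there is a first time at which
$Z$ vanishes at some pair $x\ne z$. We compute at this minimum.

Let $e_j$ be an orthonormal basis of $T_xM_t$ with $\nabla_{e_j}\nn=\kappa_je_j$,
and set $a_j=\langle e_j,w\rangle/|w|^2$. Because $Z=0$, reflection in $w^\perp$
takes $\nn(x)$ to $\nn(x)+\Phi\,w$. Because $\nabla_zZ=0$, this vector is normal
to $M_t$ at $z$. Hence the reflected vectors $e_j'=e_j-2a_jw$ are an orthonormal
basis of $T_zM_t$. The condition $\nabla_xZ=0$ reads
\begin{equation}\label{e:grad}
 \nabla_{e_j}\Phi=2\,(\Phi-\kappa_j)\,a_j\,.
\end{equation}
Let $D_j$ denote differentiation along the geodesic in $M_t\times M_t$ with
initial velocity $(e_j,e_j')$, and put $\cD=\partial_t-\sum_jD_j^2$. On a function
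of $x$ alone, or of $z$ alone, $\cD$ is the heat operator. Thus $\cD w=0$, while
$D_jw=-2a_jw$. The product rule, \eqref{e:Phi} and \eqref{e:grad} give
\begin{align*}
 \cD Z&=|A|^2Z+\tfrac12\,\Phi\,|w|^2
   +4\,|w|^2\sum_j\big(a_j\,\nabla_{e_j}\Phi-\Phi\,a_j^2+\kappa_j\,a_j^2\big)\\
 &=\tfrac12\,\Phi\,|w|^2+4\,|w|^2\sum_j(\Phi-\kappa_j)\,a_j^2>0\,.
\end{align*}
But $\cD Z\le0$ at a first zero, so the claim holds. The same argument applies
with $-\nn$ in place of $\nn$. Therefore, every $M_t$ is $\Phi$-noncollapsed.

The flow stays in some ball $B_\rho(0)$. Put $b=\rho/(2|T|)$. Since
$|T|\le|t|\le1$, we have $0<u\le2|t|\,(H+b)\le2\,(H+b)$, and so
$\Phi\le2c\,(H+b)$.
\end{proof}

\section{The Gaussian measure of a tube}

The following estimate is the key to the proof. It compares the Gaussian area of
a set with the Gaussian measure of a tube around it, in the spirit of the tube
formulas of Weyl, \cite{We}, and Federer, \cite{F}. Note that it requires no
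curvature bound outside of the set $G$.

\begin{Lem}\label{l:tube}
Suppose that $M$ is $\Phi$-noncollapsed. Given $K>0$, let
$G=\{x\in M\mid\Phi(x)\le K\}$. Then, for all $y\in\RR^{n+1}$ and $r>0$,
\begin{equation}
 (1-2nKr)\,F_{y,r}(G)\le1\,.
\end{equation}
\end{Lem}

\begin{proof}
After translating and scaling, we can assume that $y=0$ and $r=1$. If $x\in G$,
$|s|<1/K$ and $z\in M\setminus\{x\}$, then \eqref{e:nc} gives
\[
 |x+s\,\nn(x)-z|^2\ge s^2+(1-K|s|)\,|z-x|^2>s^2\,.
\]
Thus $x$ is the unique point of $M$ nearest to $x+s\,\nn(x)$. It follows that
$(x,s)\mapsto x+s\,\nn(x)$ is injective on $G\times(-1/K,1/K)$. Its Jacobian is
$\prod_j(1+s\kappa_j)\ge(1-K|s|)^n$. Integrating the Gaussian of $\RR^{n+1}$ over
the image and pairing $s$ with $-s$, we get
\begin{align*}
 1&\ge(4\pi)^{-\frac{n+1}{2}}\int_G\int_{-1/K}^{1/K}
     (1-K|s|)^n\,\e^{-\frac{|x+s\nn|^2}{4}}\,ds\,d\mathcal H^n\\
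  &=\frac1{\sqrt{4\pi}}\int_G\int_{-1/K}^{1/K}(1-K|s|)^n\,
     \cosh\Big(\frac{s\,\langle x,\nn\rangle}{2}\Big)\,
     \e^{-\frac{s^2}{4}}\,ds\,d\gamma\\
  &\ge\frac{F(G)}{\sqrt{4\pi}}\int_{\RR}(1-nK|s|)\,\e^{-\frac{s^2}{4}}\,ds
   =\Big(1-\frac{2nK}{\sqrt\pi}\Big)\,F(G)\,.\qedhere
\end{align*}
\end{proof}

\section{Almost self-similar flows}

We will turn Lemma \ref{l:tube} into a curvature bound by means of White's local
regularity theorem for smooth flows:

\begin{Thm}[\cite{W}; see also \cite{E}, chapter $5$]\label{t:white}
There are $\epsilon_0,C_0>0$, depending only on $n$, with the following property.
Let $M_t$, $t_0-2r^2\le t<t_0$, be an MCF such that
$F_{y,r}(M_t)\le1+\epsilon_0$ for all $y\in B_r(y_0)$ and all $t\le t_0-r^2$. Then
$|A|\le C_0/r$ on $M_t\cap B_{r/2}(y_0)$ for $t_0-r^2/4\le t<t_0$.
\end{Thm}

A point $x_0$ is \emph{singular} at the final time $T$ if $|A|$ is unbounded in
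every neighborhood of $(x_0,T)$. We recall that singular points have
\begin{equation}\label{e:dens}
 \Theta(x_0,T)>1\,.
\end{equation}
Indeed, otherwise $F_{y,\sqrt{t-t_1}}(M_{t_1})<1+\epsilon_0$ for some $t_1<T$ and
all $(y,t)$ near $(x_0,T)$. By monotonicity, Theorem \ref{t:white} would then
apply at $(x_0,T)$ for small $r$.

Our compactness statement is the following. Noncollapsing is assumed only at late
times, while the conclusion concerns an earlier time. This is what will give the
gap.

\begin{Pro}\label{p:compact}
Let $M^i_t$, $-2\le t<0$, be a sequence of MCFs with
$\lambda(M^i_{-2})\le\frac74$, and set $N^i_t=M^i_t/\sqrt{-t}$. Suppose that there
are constants $\theta>1$, $C>0$ and $\delta_i\to0$ so that:
\begin{enumerate}
\item $F(N^i_t)\to\theta$ as $i\to\infty$, for each $t$.
\item $M^i_t$ is $(CH+\delta_i)$-noncollapsed for $t\ge-\frac12$.
\end{enumerate}
Then $\theta=\lambda(\SS^k)$ for some $1\le k\le n$. If $k=n$, then $M^i_{-1}$ is,
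for large $i$, a normal graph over $\SS^n$, and it converges smoothly to $\SS^n$.
\end{Pro}

\begin{proof}
Every $N^i_t$ has entropy at most $\frac74$. Let $I=[-2,-\frac14]$.

\emph{Step 1: The measure $d\gamma$ on $N^i_t$ hardly changes in time.}
The hypersurfaces $N^i_t$ move with normal speed $-\phi/|t|$. So, for any smooth
function $\eta$ on $\RR^{n+1}$, the first variation formula gives
\begin{equation}\label{e:weighted}
 \frac{d}{dt}\int_{N^i_t}\eta\,d\gamma
 =-\frac1{|t|}\int_{N^i_t}
   \big(\eta\,\phi^2+\phi\,\langle\nabla\eta,\nn\rangle\big)\,d\gamma\,.
\end{equation}
Taking $\eta=1$ and using (1), we see that
\begin{equation}\label{e:small}
 \int_I\int_{N^i_t}\phi^2\,d\gamma\,dt\to0\,.
\end{equation}
Choose $t_i\in[-\frac12,-\frac14]$ so that $N_i:=N^i_{t_i}$ has
$\int_{N_i}\phi^2\,d\gamma\to0$. By \eqref{e:weighted}, \eqref{e:small} and the
Cauchy--Schwarz inequality, there are $\beta_i\to0$, independent of $\eta$, with
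\begin{equation}\label{e:const}
 \Big|\int_{N^i_t}\eta\,d\gamma-\int_{N_i}\eta\,d\gamma\Big|
 \le\beta_i\,\|\eta\|_{C^1}\qquad\text{for all }t\in I\,.
\end{equation}

\emph{Step 2: For each $R>2$, there is $r\in(0,\frac14)$ so that, for large $i$,}
\begin{equation}\label{e:ratio}
 F_{y,\sigma}(N^i_t)\le1+\epsilon_0\qquad
 \text{whenever } |y|\le R\,,\quad \tfrac r2\le\sigma\le2r\,,\quad t\in I\,.
\end{equation}
Let $|y|\le R$ and $\sigma\le\frac12$. For any $N$, we have
$F_{y,\sigma}(N)=\int_N\eta\,d\gamma$, where
\[
 \eta(x)=\sigma^{-n}\exp\Big(\frac{|x|^2}{4}-\frac{|x-y|^2}{4\sigma^2}\Big)\,.
\]
We cover $N_i$ by three sets.
\begin{itemize}
\item Where $|x|\le2R$ and $|\phi|\le1$, we have $H\le R+1$. By (2), Lemma
\ref{l:tube} applies to this set with $K=C(R+1)+1$ once $|\delta_i|\le1$.
\item Where $|x|>2R$, we have $|x-y|\ge|x|/2$, and so
$\eta\le\sigma^{-n}\,\e^{R^2-R^2/(4\sigma^2)}$.
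\item The set where $|\phi|>1$ has Gaussian area at most
$\int_{N_i}\phi^2\,d\gamma$.
\end{itemize}
Adding the three contributions and using \eqref{e:const}, we get for $t\in I$ and
$2nK\sigma<1$ that
\[
 F_{y,\sigma}(N^i_t)\le\frac1{1-2nK\sigma}
 +2\,\sigma^{-n}\,\e^{R^2-\frac{R^2}{4\sigma^2}}
 +\|\eta\|_{C^1}\Big(\beta_i+\int_{N_i}\phi^2\,d\gamma\Big)\,.
\]
Fix $r$ so small that $4nKr<1$ and the first two terms add up to at most
$1+\epsilon_0/2$ for all $\sigma\le2r$. The norm $\|\eta\|_{C^1}$ is uniformly
bounded for $|y|\le R$ and $\frac r2\le\sigma\le2r$, so the last term tends to
zero uniformly. This proves \eqref{e:ratio}.

\emph{Step 3: The limit.}
Since $\frac12\le\sqrt{-t}\le2$ on $I$, \eqref{e:ratio} gives
$F_{y,r}(M^i_t)\le1+\epsilon_0$ for $|y|\le R/2$ and $t\in I$. By Theorem
\ref{t:white}, for large $i$ we have $|A|\le C_0/r$ on $M^i_t\cap B_{R/2-1}(0)$
for $-\frac32\le t\le-\frac14$. The entropy bound gives local area bounds, and $R$
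is arbitrary. Hence a subsequence converges locally smoothly, for
$-\frac32<t<-\frac14$, to a properly immersed flow. The slices of the limit,
counted with multiplicity, have entropy at most $\frac74<2$. Thus they are
embedded, have multiplicity one, and have Euclidean volume growth.

By \eqref{e:small}, the limit is $\sqrt{-t}\,S$ for a self-shrinker $S$. By (2),
$CH+\delta_i\ge0$ for $t\ge-\frac12$, so $S$ has $H\ge0$. No Gaussian area is lost
at infinity, because any $N$ satisfies
\[
 F(N\setminus B_R(0))\le2^{n/2}\,\e^{-R^2/8}\,\lambda(N)\,.
\]
Therefore $F(S)=\theta\in(1,\frac74]$. Theorem \ref{t:class} applies to each
component of $S$, and shows in particular that each has $F\ge1$. So there is
exactly one component, and it is not a hyperplane. That is, $S$ is a rotation of
$\SS^k\times\RR^{n-k}$ with $1\le k\le n$, and $\theta=\lambda(\SS^k)$.

By \eqref{e:stone}, $\theta$ determines $k$. If $k=n$, then every subsequential
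limit is $\SS^n$. For large $i$, some component of $M^i_{-1}$ is then a graph over
$\SS^n$, and this is all of $M^i_{-1}$ by connectedness.
\end{proof}

\section{The singularity of the perturbed flow}

We can now describe what happens to the flow that starts at $\Gamma_s$.

\begin{Pro}\label{p:flow}
Let $\Sigma\ne\SS^n$ be a closed self-shrinker with $\lambda(\Sigma)<\frac74$.
There are an MCF $M_t$, $-1\le t<T$, with $-\frac14<T<0$, a point $x_0$, and an
integer $1\le k\le n$ so that:
\begin{enumerate}
\item $M_{-1}$ is isotopic to $\Sigma$ and $\lambda(M_{-1})\le\frac74$.
\item $H<0$ somewhere on $M_{-1/4}$.
\item $\lambda(\SS^k)\le F_{x_0,\sqrt{T-t}}(M_t)<\lambda(\Sigma)$ for all $t$.
\item If $k=n$, then $(M_t-x_0)/\sqrt{T-t}$ converges smoothly to $\SS^n$, as a
normal graph, as $t\uparrow T$.
\end{enumerate}
\end{Pro}

\begin{proof}
Let $M_t$, $-1\le t<T$, be the maximal MCF with $M_{-1}=\Gamma_s$, where $s>0$ is
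small and $\Gamma_s$ comes from Lemma \ref{l:perturb}. That lemma gives (1). The
flow stays inside $\sqrt{-t}\,\Sigma$, at a distance from it that is positive and
nondecreasing. As $\sqrt{-t}\,\Sigma$ shrinks to a point, this forces $T<0$. Let
$x_0$ be a singular point at time $T$. Then $|x_0|\le\sqrt{-T}\,\max_\Sigma|x|$.

As $s\to0$, the flows converge smoothly to $\sqrt{-t}\,\Sigma$ on compact
subintervals of $[-1,0)$. Hence $T\to0$ and $x_0\to0$. We can therefore fix $s$ so
small that $T>-\frac14$, claim (2) holds, and $(x_0,\sqrt{T+1})\in U$.
Monotonicity and Lemma \ref{l:perturb} then give
\begin{equation}\label{e:sandwich}
 \Theta(x_0,T)\le F_{x_0,\sqrt{T-t}}(M_t)\le F_{x_0,\sqrt{T+1}}(\Gamma_s)
 <F(\Sigma)=\lambda(\Sigma)\,.
\end{equation}

Given any sequence $\ell_i\downarrow0$, set
$M^i_t=(M_{T+\ell_i^2t}-x_0)/\ell_i$. By Lemma \ref{l:nc}, $M^i_t$ is
$C\,(H+\ell_ib)$-noncollapsed. Also, $F(M^i_t/\sqrt{-t})\to\Theta(x_0,T)$, which
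exceeds $1$ by \eqref{e:dens}. Thus Proposition \ref{p:compact} applies. It gives
$\Theta(x_0,T)=\lambda(\SS^k)$ for some $k$, so \eqref{e:sandwich} yields (3).
Since the sequence $\ell_i$ was arbitrary, it also gives (4).
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
We start with the second claim. Suppose that $n\ge2$, $\Sigma\ne\SS^n$ and
$\lambda(\Sigma)\le\lambda(\SS^{n-1})$. Part (3) of Proposition \ref{p:flow} gives
$\lambda(\SS^k)<\lambda(\SS^{n-1})$, so $k=n$ by \eqref{e:stone}. Parts (1) and
(4) then show that $\Sigma$ is isotopic to $\SS^n$.

For the first claim, call a closed hypersurface \emph{good} if it is
$2H$-noncollapsed, and \emph{bad} otherwise. This is invariant under translations
and dilations, and a hypersurface with $H<0$ somewhere is bad. The quotient
$2\,|\langle z-x,\nn(x)\rangle|/|z-x|^2$ is identically $H/n$ on $\SS^n$. By
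Taylor's theorem near the diagonal, and by continuity away from it, the quotient
is uniformly close to this value on any graph over $\SS^n$ with small $C^2$ norm.
Hence such graphs are good.

Suppose that the first claim fails. Then there are closed self-shrinkers
$\Sigma_i\ne\SS^n$ with $\lambda(\Sigma_i)<\lambda(\SS^n)+1/i$. For large $i$, let
$M_{i,t}$, $T_i$, $x_i$ and $k_i$ be given by Proposition \ref{p:flow}. By part (3)
and \eqref{e:stone}, $k_i=n$ for large $i$. So $M_{i,t}$ is good for $t$ near $T_i$
by part (4), while $M_{i,-1/4}$ is bad by part (2). The supremum $\tau_i$ of the
bad times thus lies in $[-\frac14,T_i)$. Choose a bad time
$t_i\in[-\frac14,\tau_i]$ with
\[
 \ell_i^2:=T_i-t_i<2\,(T_i-\tau_i)\,,
\]
and set $M^i_t=(M_{i,\,T_i+\ell_i^2t}-x_i)/\ell_i$. Since $\ell_i^2<\frac14$, these
flows are defined for $-2\le t<0$. They have entropy at most $\frac74$, and:
\begin{itemize}
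\item $\lambda(\SS^n)\le F(M^i_t/\sqrt{-t})<\lambda(\SS^n)+1/i$ for all $t$, by
part (3).
\item $M^i_t$ is good for $t\ge-\frac12$, since $T_i-\ell_i^2/2>\tau_i$.
\item $M^i_{-1}$ is bad.
\end{itemize}
By the first two properties, Proposition \ref{p:compact} applies with
$\theta=\lambda(\SS^n)$, $C=2$ and $\delta_i=0$. Therefore $M^i_{-1}$ converges
smoothly to $\SS^n$, and so it is good for large $i$. This contradicts the third
property and proves the theorem.
\end{proof}

\end{document}
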